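\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Every toric variety is isogenous to an M-variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Ztwo}{\Z/2}

\begin{document}

\begin{abstract}
  Bihan, Franz, McCrory and van Hamel conjectured that every toric variety
  is an M-variety, and Hower found a counterexample. We prove that the
  conjecture holds up to isogeny: in any dimension and for any fan, a
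  suitable sublattice of finite index gives an M-variety. We also prove, up
  to isogeny, Franz's conjecture that the orbit spectral sequence degenerates
  over every coefficient ring. Finally, we obtain a toric analogue of
  Harnack's theorem: we determine the largest Betti numbers of a real toric
  variety with given fan, or of a complete one with given dimension and
  number of rays, and show that they are attained by M-varieties.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $X$ be an algebraic variety defined over the real numbers, and let $b_k$
denote the $k$-th Betti number for homology with closed supports and
coefficients in~$\Ztwo$. By the Smith--Thom inequality,
\begin{equation}\label{eq:smith}
  \sum_k b_k(X(\R))\le\sum_k b_k(X(\C)).
\end{equation}
One calls $X$ an \emph{M-variety} if the two sides agree. The classical
problem is whether a given family of varieties contains an M-variety.
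Harnack's theorem solves it for plane curves of given degree, and thereby
determines the largest Betti numbers that their real parts can have.

Toric varieties have a standard real structure, and the nonsingular complete
ones are M-varieties. Bihan, Franz, McCrory and van Hamel~\cite{BFMH}
conjectured that all toric varieties are. They proved this in dimension at
most~$3$ and for complete varieties with isolated singularities.
Sine~\cite{Sine} settled dimension~$4$, Hower~\cite{Hower2} treated a class of
reflexive polytopes, and the nonsingular non-complete case is considered
in~\cite{Franz2}. The conjecture itself is false: Hower~\cite{Hower1} found a
projective counterexample of dimension~$6$.

A toric variety $X(\Delta,N)$ depends on two things, a fan~$\Delta$ and a
lattice~$N$. Varying the lattice places it in a natural family. If
$N'\subset N$ has finite index, there is a finite morphism
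$X(\Delta,N')\to X(\Delta,N)$ defined over~$\R$, the quotient by a finite
subgroup of the torus. There is also one in the opposite direction, because
$kN\subset N'$ for some~$k\ge1$. We call two such varieties \emph{isogenous}.
Our main result says that each of these families contains an M-variety, with
no assumption on dimension, singularities or completeness. We write
$|\Delta|$ for the number of cones.

\begin{thm}\label{thm:main}
  Every toric variety is isogenous to an M-variety. More precisely, let
  $\Delta$ be a rational fan for a lattice~$N$ of rank~$n$.
  \begin{enumerate}
  \item There is a sublattice $N'\subset N$, whose index is a power of~$2$ not
    exceeding $(16|\Delta|)^{n(n-1)/2}$, such that $X(\Delta,N')$ is an
    M-variety.
  \item Let $c\ge1$ and $a_1,\dots,a_n\ge0$ be integers with
    $a_i-a_{i+1}\ge c$. Among the sublattices with
    $N/N'\simeq\bigoplus_i\Z/2^{a_i}$, the proportion for which
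    $X(\Delta,N')$ is not an M-variety is at most $2^{3-c}|\Delta|$.
  \end{enumerate}
\end{thm}

A second conjecture recorded in~\cite[\S5]{BFMH}, due to Franz, concerns the
spectral sequence $E^r_{p,q}$ given by the filtration of $X(\C)$ by orbit
dimension. It predicts degeneration at~$E^2$ over every coefficient ring. This
holds over~$\Q$ \cite{Totaro},~\cite{Jordan} and for nonsingular
varieties~\cite{Franz1}; see~\cite{Weber} for related results at large primes.
This conjecture, too, is true up to isogeny.

\begin{thm}\label{thm:integral}
  Every toric variety is isogenous to an M-variety~$X$ with the following
  properties. For every commutative ring~$R$, the orbit spectral sequence
  degenerates at~$E^2$, and
  $$
    H_k(X(\C);R)\simeq\bigoplus_{p+q=k}E^2_{p,q}.
  $$
  The cycle map from the Chow groups of~$X$ to $H_*(X(\C);\Z)$ is split
  injective.
\end{thm}

As in Harnack's theorem, the M-varieties we construct have the largest Betti
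numbers in their family, and these numbers can be written down. We state the
result here for complete varieties; the general case is
Proposition~\ref{prop:bounds}. Let $f_p$ be the number of $p$-dimensional
orbits, and put
\begin{equation}\label{eq:rp}
  r_p=f_p-f_{p+1}+\dots\pm f_n\qquad(1\le p\le n).
\end{equation}

\begin{thm}\label{thm:harnack}
  Let $X=X(\Delta,N)$ be complete of dimension~$n$, and let $\F$ be a field.
  Then, coefficient by coefficient,
  \begin{align}
    \label{eq:real-bound}
    \sum_k b_k(X(\R);\F)\,t^k&\le1+\sum_{p=1}^n2^{p-1}r_p\,t^p,\\
    \label{eq:complex-bound}
    \sum_k b_k(X(\C);\F)\,t^k&\le1+\sum_{p=1}^n r_p\,t^{p+1}(1+t)^{p-1}.
  \end{align}
  For $\F=\Ztwo$ the following are equivalent:
  \begin{itemize}
  \item[(a)] equality holds in~\eqref{eq:real-bound};
  \item[(b)] equality holds in~\eqref{eq:complex-bound};
  \item[(c)] for $\sigma\in\Delta$, the subspace of $N/2N$ spanned by the
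    lattice points of~$\sigma$ depends only on~$\dim\sigma$.
  \end{itemize}
  These conditions imply that $X$ is an M-variety, and every isogeny class of
  complete toric varieties has a member satisfying them.
\end{thm}

\begin{cor}\label{cor:ubt}
  Let $s>n\ge2$. Among complete toric varieties of dimension~$n$ with $s$
  invariant prime divisors, the two sides of~\eqref{eq:smith} have the same
  maximum, namely
  $$
    1+\sum_{j=1}^n3^{j-1}\binom{s-n-1+\min(j,n-j)}{\min(j,n-j)}.
  $$
  It is attained by a projective simplicial M-variety.
\end{cor}

The proofs start from the observation in~\cite[Remark~6.4]{BFMH} that the
homology of a compact torus can be identified with that of its $2$-torsion
subgroup, compatibly with coordinate projections. The cones of a general fan
do not span coordinate subspaces. We show in Section~\ref{sec:lattice} that
after a change of lattice they do so \emph{modulo any prescribed integer}.
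This is an arithmetic version of the Gr\"obner degeneration of a linear space
to its initial space. A congruence modulo~$2$ suffices for
Theorem~\ref{thm:main} (Section~\ref{sec:real}). The complex points are not
determined by a congruence, and for Theorem~\ref{thm:integral} we construct a
rational chain map which becomes integral when the congruence holds modulo~$n!$
(Sections~\ref{sec:tori} and~\ref{sec:complex}). The upper bounds are proved
in Section~\ref{sec:bounds} and made explicit in Section~\ref{sec:explicit}.

We do not determine the exact set of lattices for which a given fan yields an
M-variety. The varieties we construct are in general singular, even if the
original one is not.

\section{Preliminaries}
\noindent
Homology is always taken with closed supports. Fans are finite. For toric
varieties we refer to~\cite{Fulton}, and for their real parts
to~\cite[\S3]{BFMH}.

Let $N$ have rank~$n$, let $X=X(\Delta,N)$, and let $\Delta^p$ be the set of
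cones of codimension~$p$, so that $f_p=|\Delta^p|$. For $\sigma\in\Delta$, let
$N_\sigma$ be the intersection of~$N$ with the linear span of~$\sigma$, and put
$$
  N(\sigma)=N/N_\sigma,\qquad
  V(\sigma)=N(\sigma)/2N(\sigma),\qquad
  T(\sigma)=N(\sigma)_\R/N(\sigma).
$$
If $\sigma$ is a face of~$\tau$, we write $\pi_{\sigma\tau}$ for the
projection $N(\sigma)\to N(\tau)$ and for the maps it induces. The notation
$\sigma\prec\tau$ means that $\sigma$ is a facet of~$\tau$.

The nonnegative part $X^+$ of~$X$ is the union of the cells
$\Or^+_\sigma\simeq\R^p$, $\sigma\in\Delta^p$. The orbit belonging to~$\sigma$
satisfies
$$
  \Or_\sigma(\C)=\Or_\sigma^+\times T(\sigma),\qquad
  \Or_\sigma(\R)=\Or_\sigma^+\times V(\sigma).
$$
Orient the cells of~$X^+$, and let $\varepsilon_{\sigma\tau}=\pm1$ be their
incidence numbers, for $\sigma\prec\tau$. A covariant functor~$\sF$ from the
poset~$\Delta$ to abelian groups gives a chain complex
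$$
  C_p(\sF)=\bigoplus_{\sigma\in\Delta^p}\sF(\sigma),\qquad
  \partial|_{\sF(\sigma)}
  =\sum_{\sigma\prec\tau}\varepsilon_{\sigma\tau}\,\sF(\sigma\to\tau).
$$
We need three standard instances.

\begin{enumerate}
\item For the constant functor~$R$ we get the cellular chain complex of~$X^+$.
  Up to indexing, it is the augmented cellular cochain complex of the
  intersection of~$\Delta$ with a sphere about the origin. If $\Delta$ is
  complete, its homology is~$R$, in degree~$0$.
\item For the group rings $\sigma\mapsto R[V(\sigma)]$ we get the cellular
  chain complex of~$X(\R)$, which computes $H_*(X(\R);R)$; compare
  \cite[\S7]{BFMH}.
\item For $\sigma\mapsto\bigwedge^qN(\sigma)\otimes R$ we get the row
  $(E^1_{*,q},d^1)$ of the orbit spectral sequence, which converges to
  $H_*(X(\C);R)$; see \cite[\S2.3]{Jordan} or \cite[\S5]{BFMH}.
\end{enumerate}

\section{Changing the lattice}\label{sec:lattice}
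\noindent
Let $m\ge2$. As $N_\sigma$ is a direct summand of~$N$, its image in $N/mN$ is
a free $\Z/m$-module of rank~$\dim\sigma$. We say that $(\Delta,N)$ is
\emph{diagonal modulo~$m$} if $N/mN$ has a basis $\bar e_1,\dots,\bar e_n$
such that, for every $\sigma\in\Delta$, the image of~$N_\sigma$ is spanned by
the $\bar e_i$ with $i$ in some set~$S(\sigma)$. Then
$S(\sigma)\subset S(\tau)$ whenever $\sigma$ is a face of~$\tau$. We say that
$(\Delta,N)$ is \emph{flagged modulo~$m$} if the basis can be chosen so that
$S(\sigma)=\{1,\dots,\dim\sigma\}$ for all~$\sigma$. Both properties pass to
divisors of~$m$. Condition~(c) of Theorem~\ref{thm:harnack} says that
$(\Delta,N)$ is flagged modulo~$2$.

\begin{prop}\label{prop:lattice}
  Let $m\ge2$, and let $e_1,\dots,e_n$ be any basis of~$N$. There is an
  integer $t\ge1$ such that $(\Delta,N')$ is diagonal modulo~$m$, where $N'$
  is the lattice with basis $e_i'=t^{n-i}e_i$. For a suitable choice of the
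  basis, $(\Delta,N')$ is flagged modulo~$m$.
\end{prop}

\begin{proof}
  For each $\sigma$, choose a basis of $N_\sigma\otimes\Q$ in echelon form,
  \begin{equation}\label{eq:echelon}
    u_i=e_i+\sum_{j>i}c_{ij}e_j\qquad(i\in S(\sigma)),
  \end{equation}
  where $S(\sigma)$ is the set of pivots. Let $D$ be a common denominator of
  the $c_{ij}$ for all cones, and put $t=mD$. Then
  $$
    t^{n-i}u_i=e_i'+\sum_{j>i}c_{ij}t^{j-i}e_j'
  $$
  lies in $N'_\sigma$ and is congruent to~$e_i'$ modulo~$mN'$. So the image
  of $N'_\sigma$ in $N'/mN'$ contains the span of the $e_i'$,
  $i\in S(\sigma)$. Both groups have $m^{\dim\sigma}$ elements, so they are
  equal.

  For a cone of dimension~$k$, the pivots are $1,\dots,k$ if its span is
  complementary to that of $e_{k+1},\dots,e_n$. This is a nonempty Zariski
  open condition on the basis. Since $SL_n(\Z)$ is Zariski dense in~$SL_n$,
  some basis of~$N$ satisfies it for all cones.
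\end{proof}

For $m=2$ the construction can be made quantitative. In the next proof $\Z_2$
denotes the $2$-adic integers and $v$ the $2$-adic valuation.

\begin{prop}\label{prop:random}
  Let $c$ and $a_1,\dots,a_n$ be as in Theorem~\ref{thm:main}. Among the
  sublattices with $N/N'\simeq\bigoplus_i\Z/2^{a_i}$, the proportion for which
  $(\Delta,N')$ is not flagged modulo~$2$ is at most $2^{3-c}|\Delta|$.
\end{prop}

\begin{proof}
  Sublattices of~$N$ of $2$-power index correspond to open subgroups of
  $N\otimes\Z_2$, and $GL_n(\Z_2)$ permutes those with a given quotient
  transitively. Hence a uniformly distributed~$N'$ is obtained by choosing a
  Haar random basis $e_1,\dots,e_n$ of $N\otimes\Z_2$ and letting
  $N'\otimes\Z_2$ have the basis $e_i'=2^{a_i}e_i$.

  For a cone~$\sigma$ of dimension~$k\ge1$, let $D_\sigma$ be the determinant
  formed by the first $k$ coordinates of a fixed basis of~$N_\sigma$. Suppose
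  that $v(D_\sigma)<c$. By Cramer's rule, the span of~$N_\sigma$ over~$\Q_2$
  has a basis~\eqref{eq:echelon} with $S(\sigma)=\{1,\dots,k\}$ and
  $v(c_{ij})>-c$. Thus $2^{a_i}u_i\equiv e_i'$ modulo $2N'\otimes\Z_2$, and
  the image of $N'_\sigma$ in $N'/2N'$ is spanned by $e_1',\dots,e_k'$. It
  remains to show that $v(D_\sigma)\ge c$ has probability at most~$2^{3-c}$.

  First let $M$ be a $k\times k$ matrix with independent uniform entries
  in~$\Z_2$. The least valuation $Y_k$ of an entry of its first column
  satisfies $\Pr(Y_k\ge j)=2^{-kj}$ for $j\ge0$. Row operations depending only
  on that column clear it below the diagonal, and leave an independent uniform
  matrix of size $k-1$. So $v(\det M)$ is distributed as a sum
  $Y_1+\dots+Y_k$ of independent variables with $\Pr(Y_i\ge j)=2^{-ij}$.
  Conditioning on $Y_2,\dots,Y_k$ gives
  $$
    \Pr\bigl(v(\det M)\ge c\bigr)
    \le2^{-c}\prod_{i=2}^k\mathbb{E}\bigl(2^{Y_i}\bigr)
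    =2^{-c}\prod_{i=2}^k\frac{1-2^{-i}}{1-2^{1-i}}<2^{1-c}.
  $$
  Now a basis of~$N_\sigma$ extends to a basis of~$N$, so $D_\sigma$ is
  distributed as the leading $k\times k$ minor of a Haar random element of
  $GL_n(\Z_2)$. This group has measure $\prod_{i=1}^n(1-2^{-i})>1/4$ in the
  space of all matrices. The probability in question is therefore at most
  $4\cdot2^{1-c}$.
\end{proof}

\section{The homology of the real part}\label{sec:real}
\noindent
We can now prove the main result. The next statement is the observation
from~\cite{BFMH} mentioned in the introduction, applied to all cones at once.

\begin{prop}\label{prop:real}
  If $(\Delta,N)$ is diagonal modulo~$2$, then $X=X(\Delta,N)$ is an
  M-variety, and its orbit spectral sequence over~$\Ztwo$ degenerates
  at~$E^2$.
\end{prop}

\begin{proof}
  Let $J(\sigma)$ be the complement of $S(\sigma)$ in $\{1,\dots,n\}$. The
  $\bar e_j$ with $j\in J(\sigma)$ form a basis of~$V(\sigma)$, and
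  $\pi_{\sigma\tau}$ is a coordinate projection. The elements
  $$
    \prod_{j\in I}\bigl([0]+[\bar e_j]\bigr)\in(\Ztwo)[V(\sigma)]
    \qquad\text{and}\qquad
    \bigwedge_{j\in I}\bar e_j\in\bigwedge\nolimits^{\!*}V(\sigma),
  $$
  for $I\subset J(\sigma)$, form bases of these two algebras. In both cases
  $\pi_{\sigma\tau}$ sends the element indexed by~$I$ to the element with the
  same index if $I\subset J(\tau)$, and to zero otherwise. So the cellular
  chain complex of~$X(\R)$ is isomorphic to $\bigoplus_q(E^1_{*,q},d^1)$, and
  $$
    \sum_k b_k(X(\R))=\sum_{p,q}\dim E^2_{p,q}\ge\sum_k b_k(X(\C)).
  $$
  By~\eqref{eq:smith} equality holds, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part~(2) follows from Propositions~\ref{prop:random} and~\ref{prop:real}.
  For part~(1), choose $c$ with $8|\Delta|<2^c\le16|\Delta|$, and apply
  part~(2) with $a_i=c(n-i)$.
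\end{proof}

\begin{remark}
  The isomorphism in the proof of Proposition~\ref{prop:real} is defined orbit
  by orbit. Hence every locally closed union of orbits in~$X$ is an M-variety
  as well. By \cite[Proposition~7.2]{BFMH}, the displayed equality also shows
  that the real spectral sequence of~\cite{BFMH} degenerates at its $G^1$
  level. Thus the stronger Conjecture~8.1 of that paper holds up to isogeny.
\end{remark}

\section{Chains on compact tori}\label{sec:tori}
\noindent
For integer coefficients we have to compare the chains on a torus with its
homology. There is a natural comparison map with denominators, and an integral
one which depends on a basis. We need control of the homotopy between them.

For a lattice~$L$, let $(B_*(L),b)$ be the bar complex of the group~$L$. The
group $B_k(L)$ is free on symbols $[x_1|\dots|x_k]$ with $x_i\in L$. Sending
such a symbol to the affine simplex with vertices
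$0,\ x_1,\ x_1+x_2,\ \dots,\ x_1+\dots+x_k$ defines a quasi-isomorphism from
$B_*(L)$ to the singular chains of the torus $L_\R/L$, natural in~$L$. Define
$$
  \omega\colon B_k(L)\to\bigwedge\nolimits^{\!k}L\otimes\Q,\qquad
  \omega[x_1|\dots|x_k]=\frac1{k!}\,x_1\wedge\dots\wedge x_k .
$$
This map is natural in~$L$.

Now let $(g_j)_{j\in J}$ be a basis of~$L$ indexed by a set~$J$ of integers,
with dual basis~$(\xi_j)$. For $I=\{i_1<\dots<i_k\}\subset J$ put
$g_I=g_{i_1}\wedge\dots\wedge g_{i_k}$, and define
$$
  \varphi\colon B_k(L)\to\bigwedge\nolimits^{\!k}L,\qquad
  \varphi[x_1|\dots|x_k]=\sum_{|I|=k}\xi_{i_1}(x_1)\cdots\xi_{i_k}(x_k)\,g_I .
$$
The components of~$\varphi$ are the cup products
$\xi_{i_1}\smile\dots\smile\xi_{i_k}$ of $1$-cocycles, whose classes form a
basis of $H^k(L_\R/L;\Z)$. Hence $\varphi b=0$, and $\varphi$ induces an
isomorphism $H_k(B_*(L))\to\bigwedge^kL$. The components of~$\omega$ are
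linear combinations of cup products of the~$\xi_j$, so $\omega b=0$ too.

\begin{lemma}\label{lem:homotopy}
  For each $k\ge1$ there is a polynomial $P_k$ with integer coefficients in
  variables $y_{ac}$, $1\le a\le k$, $1\le c\le k-1$, with the following
  properties. In each monomial of~$P_k$, every value of the first index~$a$
  occurs exactly once. For every lattice with a basis as above, the map
  $h\colon B_{k-1}(L)\to\bigwedge^kL\otimes\Q$ given by
  $$
    h[x_1|\dots|x_{k-1}]
    =\frac1{k!}\sum_{|I|=k}P_k\bigl((\xi_{i_a}(x_c))_{a,c}\bigr)\,g_I
  $$
  satisfies $\varphi-\omega=hb$.
\end{lemma}

\begin{proof}
  Take $P_1=0$, and let $k\ge2$. Let $\delta$ be the transpose of~$b$. For
  linear forms $\alpha,\beta$ on a lattice, the pointwise product
  $\alpha\beta$ is a $1$-cochain, and
  $$
    \delta(\alpha\beta)[x|y]
    =\alpha(y)\beta(y)-\alpha(x+y)\beta(x+y)+\alpha(x)\beta(x).
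  $$
  Thus $\delta(\alpha\beta)=-\alpha\smile\beta-\beta\smile\alpha$, the
  simplest case of Steenrod's cup-one formula. Let $\eta_1,\dots,\eta_k$ be
  the coordinates on~$\Z^k$, and consider their cup product in some order. By
  the Leibniz rule, exchanging two adjacent factors changes its sign, up to
  $\pm\delta$ of the cochain obtained by replacing these two factors by their
  pointwise product. That cochain is a monomial of the required kind. Writing
  each permutation~$w$ as a product of adjacent transpositions and summing, we
  get
  $$
    k!\,\eta_1\smile\dots\smile\eta_k
    -\sum_w\operatorname{sgn}(w)\,\eta_{w(1)}\smile\dots\smile\eta_{w(k)}
    =\delta P_k
  $$
  for an integer combination $P_k$ of such monomials. The pullback of the left
  side along $(\xi_{i_1},\dots,\xi_{i_k})\colon L\to\Z^k$ is the coefficient
  of~$g_I$ in $k!\,(\varphi-\omega)$.
\end{proof}

Let $L'$ be another lattice, with a basis $(g_j')$ indexed by a subset
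$J'\subset J$, and let $h'$ be the corresponding map. Call a homomorphism
$L\to L'$ \emph{diagonal} if it sends $g_j$ to an integer multiple of~$g'_j$
for $j\in J'$, and to zero for $j\notin J'$.

\begin{lemma}\label{lem:congruence}
  Suppose that $L'$ has rank at most~$n$, and that $\pi\colon L\to L'$ is
  congruent modulo~$n!$ to a diagonal homomorphism. Then $\pi h-h'\pi$ maps
  $B_{k-1}(L)$ into $\bigwedge^kL'$ for all~$k$.
\end{lemma}

\begin{proof}
  We may assume $k\le n$. Fix $x\in B_{k-1}(L)$. The coordinates of
  $k!\,(\pi h-h'\pi)(x)$ are polynomials with integer coefficients in the
  matrix entries of~$\pi$. They vanish if $\pi$ is diagonal, say
  $\pi(g_j)=\lambda_jg'_j$ for $j\in J'$. Indeed, by the condition on the
  monomials of~$P_k$, the coefficient of~$g'_I$ in both $\pi h(x)$ and
  $h'\pi(x)$ is then $\prod_{i\in I}\lambda_i$ times the coefficient of~$g_I$
  in~$h(x)$. For the given~$\pi$ these polynomials therefore take values
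  divisible by~$n!$, hence by~$k!$.
\end{proof}

\section{The homology of the complex part}\label{sec:complex}
\noindent
Let $A$ be the total complex of the functor $\sigma\mapsto B_*(N(\sigma))$.
For $\sigma\in\Delta^p$, an element $x\in B_k(N(\sigma))$ has degree $p+k$ and
filtration~$p$, and its differential is
$$
  dx=\partial x+(-1)^p\,bx .
$$
The following lemma is a chain level form of the familiar description of a
toric variety as a quotient of the product of $X^+$ with a compact torus.

\begin{lemma}\label{lem:model}
  There is a filtered chain map from~$A$ to the locally finite singular chains
  of~$X(\C)$, filtered by orbit dimension, which induces an isomorphism of
  spectral sequences from~$E^1$ on, for any coefficients.
\end{lemma}

\begin{proof}
  Let $X_\sigma^+$ be the closure of~$\Or_\sigma^+$. By induction on~$p$, we
  choose for each $\sigma\in\Delta^p$ a locally finite $p$-chain $z_\sigma$
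  in~$X_\sigma^+$ which represents the orientation class of~$\Or_\sigma^+$ and
  has boundary
  $$
    w_\sigma=\sum_{\sigma\prec\tau}\varepsilon_{\sigma\tau}z_\tau .
  $$
  To do so, let $Y=X^+_\sigma\setminus\Or^+_\sigma$, and let $z$ be any
  relative cycle of $(X_\sigma^+,Y)$ representing the orientation class. Both
  $w_\sigma$ and the boundary of~$z$ are cycles in~$Y$. By the definition of
  the incidence numbers, they have the same image under
  $H_{p-1}(Y;\Z)\to\bigoplus_{\sigma\prec\tau}H_{p-1}(\Or^+_\tau;\Z)$. This
  map is injective, since the remaining cells of~$Y$ have dimension at most
  $p-2$. So we can correct $z$ by a chain in~$Y$ to obtain~$z_\sigma$.

  The action of $T(\sigma)$ on the closure of~$\Or_\sigma$ gives a proper map
  $\mu_\sigma\colon X_\sigma^+\times T(\sigma)\to X(\C)$. On
  $X_\tau^+\times T(\sigma)$ it agrees with
  $\mu_\tau\circ(1\times\pi_{\sigma\tau})$. Regarding $x\in B_*(N(\sigma))$ as
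  a singular chain in~$T(\sigma)$, we send it to
  $(\mu_\sigma)_*(z_\sigma\times x)$. By naturality of the cross product this
  is a filtered chain map. On $E^1$ it is the sum of the K\"unneth
  isomorphisms $H_q(T(\sigma);R)\to H_{p+q}(\Or_\sigma(\C);R)$.
\end{proof}

\begin{prop}\label{prop:complex}
  If $(\Delta,N)$ is diagonal modulo a multiple~$m$ of~$n!$, then the
  conclusions of Theorem~\ref{thm:integral} about the spectral sequence and
  the cycle map hold for $X=X(\Delta,N)$.
\end{prop}

\begin{proof}
  Let $J(\sigma)$ again be the complement of~$S(\sigma)$. The images of the
  $\bar e_j$, $j\in J(\sigma)$, form a basis of $N(\sigma)/mN(\sigma)$. After
  multiplying one of them by a unit of~$\Z/m$, we can lift them to a basis
  of~$N(\sigma)$, because $SL_p(\Z)\to SL_p(\Z/m)$ is surjective. With respect
  to these bases, every $\pi_{\sigma\tau}$ is congruent modulo~$m$ to a
  diagonal homomorphism. Let $\varphi_\sigma$ and $h_\sigma$ be the maps of
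  Section~\ref{sec:tori} for the basis of~$N(\sigma)$.

  Let $E$ be the complex $\bigoplus_q(E^1_{*,q},\partial)$ with integer
  coefficients, graded by $p+q$ and filtered by~$p$. Since $\omega$ is natural
  and $\omega b=0$, it defines a chain map $A\to E\otimes\Q$. Let
  $H\colon A\to E\otimes\Q$ be the map of degree~$1$ given by $(-1)^ph_\sigma$
  on the summand of $\sigma\in\Delta^p$. Then
  $$
    \Phi=\omega+\partial H+Hd
  $$
  is a chain map. For $x\in B_*(N(\sigma))$ and $\sigma\in\Delta^p$,
  Lemma~\ref{lem:homotopy} gives
  $$
    \Phi(x)=\varphi_\sigma(x)+(-1)^p\sum_{\sigma\prec\tau}
      \varepsilon_{\sigma\tau}\,
      (\pi_{\sigma\tau}h_\sigma-h_\tau\pi_{\sigma\tau})(x).
  $$
  By Lemma~\ref{lem:congruence} every term is integral. So $\Phi$ is a
  filtered chain map $A\to E$.

  On the associated graded complexes, $\Phi$ is the sum of
  the~$\varphi_\sigma$. These are quasi-isomorphisms of free complexes, and
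  remain so after tensoring with~$R$. Hence $\Phi\otimes R$ induces
  isomorphisms in homology and of spectral sequences from~$E^1$ on. The
  spectral sequence of $E\otimes R$ degenerates at~$E^2$, and its homology is
  $\bigoplus E^2_{p,q}$. Together with Lemma~\ref{lem:model}, this proves the
  assertions about $H_*(X(\C);R)$.

  For $R=\Z$, the Chow group of $p$-cycles is $E^2_{p,p}$, and the cycle map
  is the edge homomorphism $E^2_{p,p}\to H_{2p}(X(\C);\Z)$; see
  \cite{FS} and~\cite{Franz1}. Under our filtered isomorphisms it becomes the
  inclusion of the summand $E^2_{p,p}$ of $H_{2p}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
  Apply Proposition~\ref{prop:lattice} with $m=2\,n!$, and then
  Propositions~\ref{prop:real} and~\ref{prop:complex}.
\end{proof}

\section{Upper bounds for the Betti numbers}\label{sec:bounds}
\noindent
Fix a field~$\F$ and an arbitrary fan~$\Delta$. Let $r_p$ be the rank of
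$\partial\colon C_p(\F)\to C_{p-1}(\F)$, and let
$$
  \beta_p=f_p-r_p-r_{p+1}=b_p(X^+;\F).
$$
These numbers do not depend on the lattice, and $r_0=0$. If $\Delta$ is
complete, then $\beta_0=1$ and $\beta_p=0$ for $p>0$, so that $r_p$ is given
by~\eqref{eq:rp}.

\begin{lemma}\label{lem:rank}
  Let $\sF$ be a functor from $\Delta$ to finite-dimensional $\F$-vector
  spaces in which all maps are surjective. Suppose that $\dim\sF(\sigma)=w_p$
  for all $\sigma\in\Delta^p$, and put $w_{-1}=0$. Then
  $\partial\colon C_p(\sF)\to C_{p-1}(\sF)$ has rank at least $w_{p-1}r_p$,
  and
  $$
    \dim H_p(C_*(\sF))\le w_p\beta_p+(w_p-w_{p-1})\,r_p .
  $$
  Equality holds in both statements if the kernel of
  $\sF(\{0\})\to\sF(\sigma)$ depends only on~$\dim\sigma$.
\end{lemma}

\begin{proof}
  We may assume that $\F$ is infinite. If $\Delta^{p-1}$ is empty, then
  $r_p=0$. Otherwise a general subspace $U\subset\sF(\{0\})$ of dimension
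  $w_{p-1}$ maps isomorphically onto $\sF(\tau)$ for all
  $\tau\in\Delta^{p-1}$. The resulting chain map
  $C_*(\F)\otimes U\to C_*(\sF)$ is bijective in degree $p-1$, which gives the
  bound on the rank. It follows that
  $$
    \dim H_p(C_*(\sF))\le w_pf_p-w_{p-1}r_p-w_pr_{p+1},
  $$
  which is the second inequality. Under the last hypothesis, the differential
  on $C_p(\sF)$ is the tensor product of that on $C_p(\F)$ with a single
  surjection $\F^{w_p}\to\F^{w_{p-1}}$, so its rank is $w_{p-1}r_p$.
\end{proof}

\begin{prop}\label{prop:bounds}
  For every toric variety $X=X(\Delta,N)$ and every field~$\F$,
  \begin{align}
    \label{eq:general-real}
    b_p(X(\R);\F)&\le2^p\beta_p+2^{p-1}r_p,\\
    \label{eq:general-complex}
    \dim E^2_{p,q}&\le\binom pq\beta_p+\binom{p-1}{q-1}r_p .
  \end{align}
  Given a finite set of primes, $X$ is isogenous to an M-variety for which
  \eqref{eq:general-real} is an equality over every field,
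  \eqref{eq:general-complex} is an equality in each of the given
  characteristics, and $E^2=E^\infty$.
\end{prop}

\begin{proof}
  Apply Lemma~\ref{lem:rank} to $\sigma\mapsto\F[V(\sigma)]$, where $w_p=2^p$,
  and to $\sigma\mapsto\bigwedge^qN(\sigma)\otimes\F$, where
  $w_p=\binom pq$. The condition for equality holds in the first case if
  $(\Delta,N)$ is flagged modulo~$2$, and in the second if it is flagged
  modulo the characteristic of~$\F$. By Proposition~\ref{prop:lattice} we can
  pass to a sublattice which is flagged modulo the product of $2\,n!$ and the
  given primes. Then Propositions~\ref{prop:real} and~\ref{prop:complex}
  apply as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
  The two inequalities follow from Proposition~\ref{prop:bounds}, and the last
  sentence of the theorem from Propositions~\ref{prop:lattice}
  and~\ref{prop:real}. Let $\F=\Ztwo$. By Lemma~\ref{lem:rank}, (c)
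  implies~(a). The right sides of \eqref{eq:real-bound}
  and~\eqref{eq:complex-bound} agree at $t=1$, so (a) implies~(b)
  by~\eqref{eq:smith}.

  Assume~(b). Then \eqref{eq:general-complex} is an equality for all $p$
  and~$q$, so all the rank bounds used in its proof are equalities. In
  particular,
  \begin{equation}\label{eq:d1}
    d^1\colon E^1_{p,p-1}\to E^1_{p-1,p-1}
  \end{equation}
  has rank~$r_p$. Let $V_\sigma$ be the image of $N_\sigma$ in $V=N/2N$. We
  show by induction on~$k$ that $V_\sigma$ is the same for all cones of
  dimension~$k$. This is clear for $k=0$ and $k=n$. Let $0<k<n$, put
  $p=n-k+1$, and suppose that $V_\sigma=W$ for all $\sigma\in\Delta^p$. For
  $\tau\in\Delta^{p-1}$, let $v_\tau$ be the nonzero element of
  $V_\tau/W\subset V/W$.

  For $\sigma\prec\tau$, the component
  $\bigwedge^{p-1}(V/W)\to\bigwedge^{p-1}(V/V_\tau)=\Ztwo$ of~\eqref{eq:d1} is
  exterior multiplication by~$v_\tau$. Extend scalars to an infinite
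  field~$K$. The kernel of the transpose of~\eqref{eq:d1} is then
  $$
    Z'=\Bigl\{c\in K^{\Delta^{p-1}}:
      \sum_{\tau\succ\sigma}c_\tau v_\tau=0\text{ for all }\sigma\in\Delta^p
      \Bigr\}.
  $$
  Let $Z$ be defined in the same way by the equations
  $\sum_{\tau\succ\sigma}c_\tau=0$. Both spaces have dimension $f_{p-1}-r_p$.
  Choose a linear form~$\ell$ on $(V/W)\otimes K$ which vanishes on
  no~$v_\tau$. The map $(c_\tau)\mapsto(\ell(v_\tau)c_\tau)$ embeds $Z'$
  in~$Z$, so it is onto.

  Now let $\rho$ be a cone of dimension $k+1$. The indicator function of its
  set of facets lies in~$Z$. Its preimage in~$Z'$ shows that
  $v_\tau/\ell(v_\tau)=v_{\tau'}/\ell(v_{\tau'})$, and hence
  $v_\tau=v_{\tau'}$, for any two facets $\tau,\tau'$ of~$\rho$ which have a
  facet in common. Any two $k$-dimensional faces of an $n$-dimensional cone
  are joined by a chain of such pairs, and the $n$-dimensional cones of a
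  complete fan are connected through common facets. So all $v_\tau$ are equal.
  This proves~(c).
\end{proof}

\section{Explicit calculations}\label{sec:explicit}
\noindent
Let $\Delta$ be complete and simplicial, with $h$-vector $(h_0,\dots,h_n)$, so
that $f_p=\sum_j\binom jp h_j$ and $h_j=h_{n-j}$. Then \eqref{eq:rp} becomes
\begin{equation}\label{eq:rh}
  r_p=\sum_{j=p}^n\binom{j-1}{p-1}h_j ,
\end{equation}
and the extremal Poincar\'e polynomials of the real and complex parts are
\begin{equation}\label{eq:poincare}
  1+t\sum_{j=1}^n h_j(1+2t)^{j-1}
  \qquad\text{and}\qquad
  1+t^2\sum_{j=1}^n h_j(1+t+t^2)^{j-1}.
\end{equation}
Their common value at $t=1$ is $1+\sum_{j\ge1}3^{j-1}h_j$. For comparison, a
nonsingular complete toric variety has Betti sum $\sum_jh_j$.

\begin{proof}[Proof of Corollary~\ref{cor:ubt}]
  Every complete fan has a simplicial subdivision with the same rays. The
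  number $r_p$ is the rank of a boundary map in the augmented cellular chain
  complex of the sphere. As the subdivision chain map is injective, $r_p$
  cannot decrease under subdivision. For a simplicial sphere of dimension
  $n-1$ with $s$ vertices, the Upper Bound Theorem~\cite{Stanley} gives
  $h_j\le\binom{s-n-1+j}{j}$, with equality for $j\le n/2$ for the boundary of
  a cyclic polytope. Together with $h_j=h_{n-j}$, formula~\eqref{eq:rh} and
  Theorem~\ref{thm:harnack}, this proves the upper bound. To attain it, take
  the fan over the faces of a rational cyclic polytope containing the origin
  in its interior, and a lattice satisfying condition~(c).
\end{proof}

The proof shows that this variety also maximizes each individual Betti number.

\begin{example}
  For $n=2$ and $s$ rays, \eqref{eq:poincare} gives the real Betti numbers
  $(1,s-1,2)$ and the complex Betti numbers $(1,0,s-1,1,1)$. This is case~(2)
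  of \cite[Proposition~9.1]{BFMH}. For $n=3$ we get
  $$
    (1,\ 2s-5,\ 2s-2,\ 4)\qquad\text{and}\qquad(1,\ 0,\ 2s-5,\ s-1,\ s,\ 2,\ 1),
  $$
  both with sum $4s-2$.
\end{example}

\begin{example}
  In $N=\Z^n$, consider the vectors
  $$
    v_i=(-1)^i\bigl(1,\,2i,\,(2i)^2,\,\dots,\,(2i)^{n-1}\bigr),
    \qquad 0\le i\le n .
  $$
  Any $n$ of them are independent, and $\sum_i\binom ni v_i=0$. The cones on
  their proper subsets therefore define a toric variety~$X$ isogenous to
  projective space. The span of any $k\le n$ of the $v_i$ contains divided
  differences of orders $0,\dots,k-1$ of the curve
  $x\mapsto(1,x,\dots,x^{n-1})$ at even integers. These are integer vectors,
  congruent modulo~$2$ to the first $k$ standard basis vectors. So the fan is
  flagged modulo~$2$, and $X$ is an M-variety with
  $$
    b_p(X(\R))=2^{p-1}\binom np\qquad(1\le p\le n).
  $$
  Its Betti sum $(3^n+1)/2$ is the largest among all complete toric varieties
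  of dimension~$n$ with $n+1$ rays.
\end{example}

\end{document}
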